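\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hP}{\widehat\Psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator{\eff}{eff}

\begin{document}

\title{\bf Optimal Estimation of a Large Inverse Covariance Matrix Using a Latent Factor Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
We determine how accurately the inverse covariance matrix of $p$ assets can be estimated from $n$ observations under an approximate factor model. The $K$ factors are latent and have strength at least $\lambda$, and the idiosyncratic covariance matrix has at most $m$ nonzero entries per row. The loadings are otherwise arbitrary, so the factors need not be pervasive and the two components need not be identifiable. When $m(m+K)\le p^\gamma$ for some $\gamma<1$, the minimax rate in spectral norm is
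\[
\min\bigg\{1,\ \sqrt{\frac{m(m+K)\log p}{n}}+\sqrt{\frac{p}{n(1+\lambda)}}\bigg\}.
\]
Thus the term $p^{-1/2}$ in the standard bound for latent factors is unnecessary. Failing to observe the factors costs nothing in rate when $K=O(m)$, and it costs a new term $(Km\log p/n)^{1/2}$ otherwise. For bounded $K$, a polynomial-time estimator attains the rate whenever $n=O(p\lambda)$. Consequences for the out-of-sample risk of optimal portfolios are derived.
\end{quotation}

\noindent{\em Short Title}: Latent Factors and Inverse Covariance Matrices.

\section{Introduction.}

\subsection{Background.}

Mean-variance portfolios are built from the inverse of a covariance matrix. With hundreds of assets and a few years of returns, this inverse cannot be estimated well without structure. Fan, Fan and Lv (2008) studied the structure supplied by a factor model, letting both the dimension $p$ and the number of factors $K$ diverge with the sample size $n$. Their main finding was that the gain lies in the inverse, and hence in portfolio allocation. They assumed observable factors and uncorrelated idiosyncratic errors, and they pointed to unobservable factors and sector structure as directions beyond their analysis.

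Both features are present in the approximate factor model of Chamberlain and Rothschild (1983) when the idiosyncratic covariance matrix is sparse, with at most $m$ nonzero entries per row. Fan, Liao and Mincheva (2011) treated this model with observable factors. For latent factors, Fan, Liao and Mincheva (2013) introduced the POET estimator, whose inverse has spectral norm error
\begin{equation}\label{poet}
O_P\big\{m\big(\sqrt{\log p/n}+p^{-1/2}\big)\big\}.
\end{equation}
This requires a fixed number of factors, bounded loadings and pervasiveness, meaning that every factor contributes an eigenvalue of order $p$. The term $p^{-1/2}$ is usually interpreted as the cost of not observing the factors; see Fan, Liao and Liu (2016). Later work has relaxed pervasiveness in several ways. See, for example, Wang and Fan (2017), Farn\`e and Montanari (2020), Fan and Liao (2022), Bai and Ng (2023), and Fan, Yan and Zheng (2024). POET and its variants remain a standard input to portfolio construction (Chang, Ding, Shi and Zhang, 2026).

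Minimax rates in spectral norm are known for the two ingredients separately. Cai and Zhou (2012) found the rate for a sparse covariance matrix, and Cai, Ma and Wu (2015) for a spiked matrix with white noise. The sum is harder, because a factor that loads on few assets cannot be told apart from idiosyncratic correlation. Work on sparse plus low-rank decomposition either excludes this case by an incoherence condition (Chandrasekaran et al., 2011; Netrapalli et al., 2014; Yi et al., 2016) or accepts an error term that does not vanish as $n$ grows (Agarwal, Negahban and Wainwright, 2012). But the inverse of the sum is always identified, and it is what a portfolio needs. To our knowledge its minimax rate has not been determined.

\subsection{Estimation of the inverse.}

We observe independent copies $y_1,\dots,y_n$ of
\begin{equation}\label{model}
y=Bf+u,\qquad \Sigma=\mathrm{cov}(y)=BB'+\Psi,\qquad \Omega=\Sigma^{-1},
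\end{equation}
where $B$ is $p\times K$, the factors $f$ are latent with identity covariance, and $\Psi=\mathrm{cov}(u)$ is sparse. Let $\lambda$ be a lower bound for the eigenvalues of $B'B$. Throughout,
\begin{equation}\label{rates}
\delta=\sqrt{\frac{\log p}{n}},\quad \eta=\sqrt{\frac pn},\quad
\eps=\frac{\eta}{\sqrt{1+\lambda}},\quad
\rho_0=\delta\sqrt{m(m+K)},\quad \rho=\rho_0+\eps .
\end{equation}
The findings are as follows.
\begin{itemize}
\item The minimax rate for $\Omega$ is $\min(1,\rho)$. Its dependence on each of $n,p,K,m$ and $\lambda$ is sharp, and no incoherence or identifiability is assumed.
\item With observable factors the rate is $\min(1,m\delta+\eps)$. The cost of latency is therefore the term $\delta\sqrt{Km}$, and not $p^{-1/2}$.
\item A polynomial-time estimator has error $O\{K(m\delta+\eps+1/\lambda)\}$ for arbitrary loadings. This is optimal when $K$ is bounded and $n=O(p\lambda)$.
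\item The out-of-sample variance of the estimated minimum variance portfolio exceeds the optimum by a relative amount $O(\rho^2)$, provided that the vector of ones stays at a fixed angle from the loadings.
\end{itemize}

The upper bound rests on a deterministic fact, Lemma \ref{key}. Two sparse matrices that the data cannot distinguish must agree, to the desired accuracy, outside a block of $O(Km)$ assets. On a block of that size sparsity is not needed. The proof uses the row reweighting of Cohen et al. (2015). A related rescaling was used by Kelner et al. (2024) for sparse regression with latent confounders.

\subsection{Outline of the paper.}

Section 2 gives the assumptions, the minimax rates and the polynomial-time estimator. Section 3 treats portfolio allocation, and Section 4 discusses what remains open. The theorems are proved in Section 5, using lemmas collected in the Appendix.

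\section{Sampling properties.}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_{\max}$ for the largest absolute entry, and $Z^+$ for the Moore--Penrose inverse. For index sets $S$ and $T$, $Z_{ST}$ is the matrix $Z$ with all entries outside $S\times T$ replaced by zero. The span of the coordinate vectors $e_i$, $i\in T$, is $E_T$.

\subsection{Some basic assumptions.}

Fix a constant $M\ge2$, and let $p\ge2$, $m\ge2$, $1\le K\le p$ and $\lambda\ge0$.

\medskip
\noindent(A) The vector $z=(f',u'\Psi^{-1/2})'$ has mean zero and identity covariance, and $Ee^{x'z}\le e^{M\|x\|^2/2}$ for all $x$.

\medskip
\noindent(B) The smallest eigenvalue of $B'B$ is at least $\lambda$.

\medskip
Nothing else is assumed about $B$. Its entries may be unbounded, the factors may have very different strengths, and a factor may load on a single asset. Pervasive factors correspond to $\lambda\asymp p$.

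\medskip
\noindent(C) Each row of $\Psi$ has at most $m$ nonzero entries, and the eigenvalues of $\Psi$ lie in $[1/M,M]$.

\medskip
The positions of the nonzero entries are unknown. It follows from (C) that $\|\Omega\|\le M$.

\medskip
\noindent(D) For a fixed $\gamma<1$, we have $m(m+K)\le p^\gamma$, and $p$ exceeds a constant depending on $\gamma$.

\medskip
Condition (D) is needed only for lower bounds. It places no restriction on $n$.

Positive constants $C,c$, and the constant implicit in $\lesssim$, depend only on $M$, and in lower bounds also on $\gamma$. We reserve $C_0$ for a sufficiently large such constant and $c_0$ for a sufficiently small one, chosen after $C_0$.

\subsection{Minimax rates.}

\begin{theorem}[Minimax rate with latent factors]\label{main}
{\rm(i)} There is an estimator $\hO$, depending on $K,m,\lambda$ and $M$, such that under conditions {\rm(A)--(C)},
\[
P\big\{\|\hO-\Omega\|\le C\min(1,\rho)\big\}\ge1-1/p .
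\]
{\rm(ii)} Under condition {\rm(D)}, for every estimator $\hO$ there is a Gaussian model satisfying {\rm(A)--(C)} in which
\[
P\big\{\|\hO-\Omega\|\ge c\min(1,\rho)\big\}\ge1/8 .
\]
\end{theorem}

Under (D), therefore, uniformly consistent estimation of $\Omega$ is possible if and only if
\[
m(m+K)\log p=o(n)\qquad\text{and}\qquad p=o\{n(1+\lambda)\}.
\]
When $p$ is proportional to $n$, any $\lambda\to\infty$ meets the second requirement. For a fixed number of pervasive factors the rate is $m\delta$, which is smaller than (\ref{poet}) by an unbounded factor when $p\log p=o(n)$.

To isolate the effect of latency, we record the rate when the factors are observed. It follows from standard arguments.

\begin{proposition}[Observable factors]\label{obs}
Suppose that $(f,y)$ is Gaussian, that both components are observed, and that $K\le n/4$. Then both parts of Theorem \ref{main} hold with $m\delta+\eps$ in place of $\rho$.
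\end{proposition}

The two rates agree when $K=O(m)$. When $K$ is larger, the extra term $\delta\sqrt{Km}$ has a concrete source. If $K$ strong factors load on the same $K+1$ assets, then only one combination of these assets is free of factor risk. That combination inherits about $Km$ idiosyncratic correlations, and all of them must be estimated.

Our estimators have a common form. Split the sample into four parts of equal size, discarding at most three observations, and let $S_1,\dots,S_4$ be their second moment matrices. Let $W$ contain $K$ leading orthonormal eigenvectors of $S_1$, let $\cW$ be its column space, and put $Q=I-WW'$. Define
\begin{equation}\label{gam}
\Gamma=\Sigma-\Sigma W(W'\Sigma W)^{-1}W'\Sigma,\qquad
\hG_k=S_k-S_kW(W'S_kW)^{-1}W'S_k .
\end{equation}
These are the population and sample covariance matrices of the residuals after regression on $W'y$. Regression on independently chosen portfolios follows Fan and Liao (2022). Given a symmetric estimate $\tG=Q\tG Q$ of $\Gamma$, we take
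\begin{equation}\label{form}
\hO=W(W'S_2W)^{-1}W'+\tG^+ .
\end{equation}
For Theorem \ref{main}, $\tG$ is found by a search over sparse matrices, which is not computationally efficient.

\subsection{A polynomial-time estimator.}

We use two subroutines. The first is the reweighting of Lemma \ref{weights}, applied with $V=W$ and $\kappa=1/(nK)$. Given a level $\alpha$ and a set of assets to be given weight zero, it downweights further assets until every leverage is at most $\alpha$. It returns a diagonal weight matrix $A$, a hat matrix $H$, the matrix $X=A(I-H)$, and the set of assets whose weight is less than one.

The second is iterated thresholding, in the manner of Netrapalli et al. (2014) and Yi et al. (2016). Given a matrix $Y$, a linear map $\cP$ and a truncation rule $\cT$, start at $\Theta=0$ and repeat
\begin{equation}\label{iter}
\Theta\leftarrow\cT\{\soft_\tau(Y+\cP\Theta)\}
\end{equation}
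$\lceil2\log_2(pn)\rceil$ times. Here $\soft_\tau$ is entrywise soft thresholding at $\tau=C\delta$. Ties in $\cT$ are broken by index. Write $\hG=\hG_2$.

\medskip
\noindent{\em Step 1.} Reweight at level $1/(300m)$, with no zero weights, to obtain $A_1,H_1,X_1$ and a set $J$. Run (\ref{iter}) with $Y=X_1'\hG X_1$ and $\cP\Theta=\Theta-(I-H_1)\Theta(I-H_1)$. The rule $\cT$ keeps an entry if it is among the $m$ largest in absolute value in both its row and its column. If $\Theta$ is the output, set $\hP=\Theta_{J^cJ^c}$. If $J$ is empty, take $\tG=Q\hP Q$ and stop.

\medskip
\noindent{\em Step 2.} Put $\ell=m|J|$. Reweight at level $1/(300\ell)$, with zero weights on $J$, to obtain $A_2,H_2,X_2$ and a set $J_2\supset J$. Let the columns of $L$ be an orthonormal basis of $E_J+\cW$ that includes all $e_i$, $i\in J$. Run (\ref{iter}) with $Y=L'(\hG-Q\hP Q)X_2$ and $\cP\Theta=\Theta H_2$. The rule $\cT$ keeps the $\ell$ columns of largest norm. Let $T$ consist of $J_2$ and the indices of the nonzero columns of the output.

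\medskip
\noindent{\em Step 3.} With $P_T$ the orthogonal projection onto $QE_T$, take
\[
\tG=Q\hP Q+P_T(\hG-Q\hP Q)P_T .
\]

Step 1 estimates $\Psi$ away from the assets of high leverage. Step 2 finds the assets that are noticeably correlated with those, and Step 3 uses the unrestricted residual covariance on the resulting block. The procedure does not use $\lambda$.

\begin{theorem}[Polynomial-time estimation]\label{fast}
Assume {\rm(A)--(C)} and $K(m\delta+\eps+1/\lambda)\le c_0$. The estimator given by Steps 1--3 and {\rm(\ref{form})} is computed in time polynomial in $n$ and $p$, and $|J|\le600Km$. With probability at least $1-1/p$,
\begin{align}
\|\hO-\Omega\|&\le CK(m\delta+\eps+1/\lambda),\label{fast1}\\
\|\hP-\Psi_{J^cJ^c}\|&\le C\{m\delta+\sqrt K(\eps+1/\lambda)\}.\label{fast2}
\end{align}
On the same event, if $J$ is empty then the bound in {\rm(\ref{fast2})} also holds for $\|\hO-\Omega\|$. The set $J$ is empty if $\eps+1/\lambda\le c/\sqrt m$ and the projection onto the column space of $B$ has all diagonal entries at most $c/m$.
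\end{theorem}

If $n=O(p\lambda)$ then $1/\lambda=O(\eps)$, so for bounded $K$ the bound (\ref{fast1}) is minimax optimal. This covers $p\ge n$, and it covers pervasive factors whenever $n=O(p^2)$. For a fixed number of pervasive factors the bound is $m\delta+1/p$ at every sample size, to be compared with (\ref{poet}).

\section{Impact on portfolio allocation.}

Let $\mu\ne0$ be a fixed vector, and define the efficiency of a portfolio $w$ by
\[
\eff(w)=\frac{(w'\mu)^2}{(w'\Sigma w)(\mu'\Omega\mu)}\le1 .
\]
Equality holds at $w^*=\Omega\mu$. If $\mu$ is the vector of expected excess returns, $\eff(w)$ is the fraction of the maximal squared Sharpe ratio that $w$ attains. If $\mu$ is the vector of ones, it is the global minimum variance divided by the true variance of $w/(w'\mu)$.

A small error in $\hO\mu$ can carry a large factor exposure, since $\|\Sigma\|$ is unbounded. We therefore use the fourth subsample to adjust the exposure:
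\begin{equation}\label{hedge}
v=Q\hO\mu,\qquad \widehat w=v+W(W'S_4W)^{-1}W'(\mu-S_4v).
\end{equation}

\begin{theorem}[Out-of-sample efficiency]\label{port}
Assume {\rm(A)--(C)}, $\rho\le c_0$ and $\lambda\ge C_0(1+\eta^2)$. Let $\hO$ be any estimator computed from the first three subsamples. With probability at least $1-1/p$,
\[
1-\eff(\widehat w)\le C\big(\|\hO-\Omega\|^2+\rho_0^2\big)\frac{\|\mu\|^2}{\mu'\Omega\mu}.
\]
\end{theorem}

Let $\mu_\perp$ be the component of $\mu$ orthogonal to the columns of $B$. The Cauchy--Schwarz inequality gives $\|\mu_\perp\|^4=(\mu'\mu_\perp)^2\le(\mu'\Omega\mu)M\|\mu_\perp\|^2$. If $\|\mu_\perp\|\ge c\|\mu\|$, the last factor in the theorem is thus bounded, and the estimator of Theorem \ref{main} loses a fraction $O(\rho^2)$ of the optimal performance. The estimated minimum variance $1/(\mu'\hO\mu)$ then has relative error $O(\rho)$. These conclusions allow $p$ to be much larger than $n$.

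\section{Concluding remarks.}

The accuracy attainable for the inverse covariance matrix is governed by the sparsity of the idiosyncratic correlations, the strength of the weakest factor, and the product $Km$. Pervasiveness and identifiability are not needed.

The computational question is only partly settled. We do not know whether the rate of Theorem \ref{main} can be attained in polynomial time for arbitrary loadings when $K$ diverges, or when $1/\lambda$ dominates $\rho$, which requires $n$ to be much larger than $p\lambda$. We have also assumed independent observations and exact sparsity, whereas Fan, Liao and Mincheva (2013) allow weak serial dependence and approximate sparsity.

\section{Proofs of theorems.}

An event holds {\em with high probability} if it fails with probability at most $1/(20p)$. Each proof uses fewer than twenty such events. For a subspace $\cS$ and a symmetric matrix $D$, put
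\[
\|D\|_{\cS}=\sup\{|x'Dy|:\ x,y\in Q\cS,\ \|x\|\le1,\ \|y\|\le1\}.
\]

\medskip
\noindent\textsc{Proof of Theorem \ref{main}(i).}
(1) We begin with two easy cases. If $\rho>c_0$, take $\hO=0$. If $\rho\le c_0$ and $\lambda<C_0(1+\eta^2)$, then $\eta^2\le c_0^2(C_0+1)(1+\eta^2)$. Hence $\eta$ is small, $\lambda$ is bounded and $\eta\lesssim\eps$. By Lemma \ref{basic} with $d=p$, the inverse of the sample second moment matrix then has error $O(\eta)$.

In the remaining case Lemma \ref{reduce} applies. We condition on $W$, and by part (ii) of that lemma it suffices to estimate $\Gamma$ with error $O(\rho)$.

\smallskip
(2) A {\em candidate} is a triple $(\Psi_*,\Phi_*,N_*)$ of symmetric matrices such that $\Psi_*$ satisfies (C), $\Phi_*$ is $K\times K$ with $\|\Phi_*\|\le2/\lambda$, $\rank N_*\le2K$ and $\|N_*\|\le C\eps$. With it we associate
\[
\Gamma_*=Q(\Psi_*+\Psi_*W\Phi_*W'\Psi_*+N_*)Q .
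\]
By Lemma \ref{reduce}(i), $\Gamma$ arises from a candidate, which we call the true one. Let $\cG_1$ be the set of candidates for which
\begin{equation}\label{test1}
\|\hG_2-\Gamma_*\|_{E_S}\le C\rho_0/\sqrt m\quad\text{for all }|S|\le2m+1,
\end{equation}
and for which, if $p\le n$, also $\|\hG_2-\Gamma_*\|\le C\eta$. The true candidate lies in $\cG_1$ with high probability. For (\ref{test1}), use Lemma \ref{reduce}(iii) with $t=Cm\log p$ and a union bound, noting that $K/n\lesssim\rho_0/\sqrt m$. For the other condition, use it with $d=p$ and $t=C\log p$.

\smallskip
(3) We claim that for any two members of $\cG_1$, with $\Delta=\Psi_1-\Psi_2$, there is a set $T$ such that
\begin{equation}\label{crude}
|T|\le160Km,\qquad \|\Delta-\Delta_{TT}\|\lesssim\rho_0+\eta .
\end{equation}
If $p>n$, take $T$ empty, since $\|\Delta\|\le M\le M\eta$. If $p\le n$, apply Lemma \ref{key} to $D=\Gamma_1-\Gamma_2$, with $s=2m$, $r=4K$, $\cU=\cW+\Psi_1\cW+\Psi_2\cW$, $T_0$ empty and $\beta=C(\rho_0+\eta)$. Its hypotheses follow from (\ref{test1}) and $\|D\|\lesssim\eta$.

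\smallskip
(4) Choose a member o $\cG_1$ with sparse part $\Psi_0$, and now put $\cU=\cW+\Psi_0\cW$. This subspace has dimension at most $2K$ and is independent of the third subsample. Let $\cG_2$ consist of the members of $\cG_1$ for which
\begin{equation}\label{test2}
\|\hG_3-\Gamma_*\|_{\cU+E_T}\le C\rho_0\quad\text{for all }|T|\le10^4Km .
\end{equation}
Lemma \ref{reduce}(iii) with $t=CKm\log p$ and a union bound show that the true candidate lies in $\c G_2$ with high probability. Let $\tG$ be the matrix associated with any member of $\cG_2$. The sets involved are compact, so the choices can be made measurably. If either set is empty, put $\hO=0$.

Consider two members of $\cG_2$, indexed by $i=1,2$. Let $T_i$ be the set given by (\ref{crude}) for $\Psi_i-\Psi_0$, and put
\[
F_i=\{\Psi_0+(\Psi_i-\Psi_0)_{T_iT_i}\}W .
\]
The columns of $F_i$ lie in $\cU+E_{T_i}$. Moreover $\|F_i\|\le3M$ and $\|\Psi_iW-F_i\|\lesssim\rho_0+\eta$. Consequently $\Psi_iW\Phi_iW'\Psi_i-F_i\Phi_iF_i'$ has rank at most $2K$ and norm $O\{(\rho_0+\eta)/\lambda\}=O(\rho)$. We may therefore write
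\[
\Gamma_1-\Gamma_2=Q(\Psi_1-\Psi_2+R+N)Q,\qquad R=F_1\Phi_1F_1'-F_2\Phi_2F_2',
\]
where $\rank N\le8K$ and $\|N\|\lesssim\rho$. Apply Lemma \ref{key} with $s=2m$, $r=160K$, $T_0=T_1\cup T_2$ and $\beta=C\rho$. Its hypotheses follow from (\ref{test1}) and (\ref{test2}), since $21rs\le10^4Km$. It gives $\|\Gamma_1-\Gamma_2\|\lesssim\rho$. In particular $\|\tG-\Gamma\|\lesssim\rho$. $\square$

\bigskip
\noindent\textsc{Proof of Theorem \ref{main}(ii).}
Since $\rho\le\eps+m\delta+\delta\sqrt{Km}$, it suffices to prove a lower bound for each of these three terms, truncated at one. The first two constructions adapt those of Cai, Ma and Wu (2015) and Cai and Zhou (2012). We use Fano's inequality in the following form (Tsybakov, 2009, Chapter 2). If $N\ge16$ distributions all have Kullback--Leibler divergence at most $\frac14\log N$ from a common distribution, then every rule for identifying them has average error probability at least $1/2$. Put $h=m-1$ and $\lambda_1=\max(\lambda,1)$.

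\smallskip
(1) {\em The term $\eps$.} Let $\Psi=I$ and $B=\sqrt{\lambda_1}(e_1,\dots,e_{K-1},v)$, where $v=\sqrt{1-\theta^2}\,e_K+\theta x$ and $\theta\le1/2$. Let $x$ range over a $1/2$-separated set of at least $e^{cp}$ unit vectors supported on the last $p-K$ coordinates. For two choices $v$ and $\tilde v$, the divergence between the samples is
\[
\frac n2\,\frac{\lambda_1^2}{1+\lambda_1}\{1-(v'\tilde v)^2\}\le2n\lambda_1\theta^2 .
\]
The inverses differ in norm by $\lambda_1(1+\lambda_1)^{-1}\{1-(v'\tilde v)^2\}^{1/2}\ge c\theta$. Fano's inequality with $\theta=c\min(1,\eps)$ gives the bound.

\smallskip
(2) {\em The term $m\delta$.} Let $B=\sqrt{\lambda_1}(e_1,\dots,e_K)$, $q=\lfloor p/(4h)\rfloor$ and $r=\lfloor hq/2\rfloor$. On $r+hq$ coordinates outside the first $K$, let $\Psi$ equal
\[
\begin{pmatrix}I_r&R\\R'&I_{hq}\end{pmatrix},
\]
and let it be the identity elsewhere. Divide the columns of $R$ into $h$ groups of size $q$. Each row selects one column from each group. The selections are uniformly distributed, subject to the constraint that no column is selected by more than $h$ rows. Independently, draw $\omega$ uniformly from $\{0,1\}^r$. Row $i$ of $R$ equals $\theta\omega_i$ in its selected columns and zero elsewhere, where
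\[
\theta^2=\min\{(1-\gamma)\log p/(8n),\ 1/(16h^2)\}.
\]
All row and column sums of $R$ are at most $h\theta\le1/4$, so (C) holds.

Fix $i$, and condition on the selections and labels of all other rows. In each group at most $r/h\le q/2$ columns are full. The selections of row $i$ are independent across groups and uniform on the remaining columns. Let $P_0$ be the law of the data when $\omega_i=0$, and $P_b$ the law when row $i$ equals $b'$. Let $\Xi$ be the block of $\Psi^{-1}$ on the $hq$ column coordinates when $\omega_i=0$. By a Neumann series, its absolute row sums are at most $4/3$. Direct Gaussian integration gives
\[
\int\frac{dP_b\,dP_{\tilde b}}{dP_0}=(1-b'\Xi\tilde b)^{-n}\le\exp(2n|b'\Xi\tilde b|),
\]
where we used $|b'\Xi\tilde b|\le\frac43h\theta^2\le\frac1{12}$. The vector $x=\Xi\tilde b/\theta$ has $\max_j|x_j|\le2$ and $\sum_j|x_j|\le2h$. By convexity, $e^{2n\theta^2|x_j|}-1\le\frac12|x_j|e^{4n\theta^2}$. Averaging over $b$ one group at a time therefore bounds the integral by
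\[
\exp\{(2h/q)e^{4n\theta^2}\}\le\exp\{16p^{-(1-\gamma)/2}\}\le2 .
\]
Thus the mixture of the $P_b$ has $\chi^2$-divergence at most $1$ from $P_0$, and total variation distance at most $1/2$. Every estimator of $\omega_i$ errs with probability at least $1/4$. Every estimator of $\omega$ consequently errs in at least $r/8$ coordinates with probability at least $1/8$.

Suppose that $\|\hO-\Omega\|\le ch\theta$. Inverting the relevant diagonal block of $\hO$ gives $\widehat R$ with $\|\widehat R-R\|\le Cch\theta$. Since $R\mathbf 1=h\theta\omega$, thresholding $\widehat R\mathbf 1$ at $h\theta/2$ recovers all but $4C^2c^2hq$ coordinates of $\omega$. This number is less than $r/8$ when $c$ is small. Hence, for some model in the family, the error exceeds $ch\theta\asymp\min(1,m\delta)$ with probability at least $1/8$.

\smallskip
(3) {\em The term $\delta\sqrt{Km}$.} Put $k=K+1$, $x=k^{-1/2}(e_1+\dots+e_k)$ and $\lambda_2=\max(\lambda,k)$. Let the columns of $B/\sqrt{\lambda_2}$ be an orthonormal basis of the vectors in $E_{\{1,\dots,k\}}$ orthogonal to $x$. From the other coordinates form $s=kh$ disjoint groups of size $q=\lfloor(p-k)/s\rfloor$, and assign $h$ groups to each $i\le k$. By (D), $q\ge p^{1-\gamma}/4$.

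Let $a$ select one coordinate $a_g$ from each group $g$. With $i(g)$ the index to which $g$ is assigned, put
\[
\Delta_a=\theta\sqrt k\sum_g(e_{i(g)}e_{a_g}'+e_{a_g}e_{i(g)}'),\qquad
\Psi_a=I+\Delta_a,\qquad \Sigma_a=BB'+\Psi_a,
\]
where $\theta^2=\min\{c\delta^2,1/(16s)\}$. Then $\|\Delta_a\|=\theta\sqrt s\le1/4$, so (C) holds. Let $\Sigma_0=BB'+I$. For $i\le k$ we have $(\Sigma_0^{-1})_{ii}\le1/k+1/(1+\lambda_2)\le2/k$. The divergence of the sample from its law under $\Sigma_0$ is therefore at most
\[
\tfrac n2\|\Sigma_0^{-1/2}\Delta_a\Sigma_0^{-1/2}\|_F^2\le2ns\theta^2 .
\]
A greedy packing yields at least $(\sqrt q/2)^s$ selections, any two of which differ in at least $s/2$ groups. For two such selections $a$ and $b$, let $y$ be the unit vector in the direction $(\Delta_a-\Delta_b)x$. Both $x$ and $y$ are orthogonal to the columns of $B$, so $\|\Sigma_ax\|\le2$ and $\|\Sigma_by\|\le2$. Hence
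\[
\theta\sqrt s\le x'(\Sigma_a-\Sigma_b)y=(\Sigma_ax)'(\Sigma_b^{-1}-\Sigma_a^{-1})(\Sigma_by)\le4\|\Sigma_a^{-1}-\Sigma_b^{-1}\| .
\]
Fano's inequality gives a lower bound of order $\theta\sqrt s\asymp\min(1,\delta\sqrt{Km})$. $\square$

\bigskip
\noindent\textsc{Proof of Proposition \ref{obs}.}
Constructions (1) and (2) above remain valid when $f$ is observed. In (1) the divergence becomes $\frac n2\lambda_1\|v-\tilde v\|^2\le2n\lambda_1\theta^2$. In (2) the factors carry no information about $R$.

For the upper bound we may assume $m\delta+\eps\le c_0$. The least squares estimator satisfies $\|\widehat B-B\|\lesssim\eta$ with high probability, because the whitened error is a $p\times K$ Gaussian matrix multiplied by a matrix of norm $O(n^{-1/2})$. The residual sum of squares is Wishart with $n-K$ degrees of freedom. Thresholding the residual covariance at $C\delta$ therefore gives $\|\hP-\Psi\|\lesssim m\delta$. Take $\hO=(\widehat B\widehat B'+\hP)^{-1}$. Replacing $\hP$ by $\Psi$ changes it by $O(m\delta)$.

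Put $\widetilde B=\Psi^{-1/2}B$. The matrix $(I+\widetilde B\widetilde B')^{-1}$ is the upper left block of the projection orthogonal to the columns of $(\widetilde B',I_K)'$. The latter matrix has smallest singular value at least $(1+\lambda/M)^{1/2}$. Replacing $B$ by $\widehat B$ thus changes the projection by $O(\eps)$. $\square$

\bigskip
\noindent\textsc{Proof of Theorem \ref{fast}.}
Lemma \ref{weights} gives the running time and the bounds $|J|\le600Km$ and $|J_2|\lesssim K^2m^2$. Thus $|T|\lesssim K^2m^2$. The hypotheses of Lemma \ref{reduce} hold when $c_0$ is small, and $K/n\lesssim\delta$.

\smallskip
(1) Put $\varphi=\sqrt K(\eps+1/\lambda)$. By Lemma \ref{reduce}(i),
\[
\Gamma=Q\Psi Q+F,\qquad \|F\|_F\lesssim\varphi .
\]
The matrices $X_1,X_2$ and $L$ depend only on $W$, and their columns have norm at most one. Lemma \ref{reduce}(iii) and union bounds show that, with high probability,
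\begin{equation}\label{noise}
\|X_1'(\hG-\Gamma)X_1\|_{\max}\le\tau/2,\qquad
\|L'(\hG-\Gamma)X_2\|_{\max}\le\tau/2,
\end{equation}
and $\|\hG-\Gamma\|_{E_S}\lesssim Km\delta$ for all $|S|\le CK^2m^2$. Lemma \ref{weights} also gives $\|QX_k-X_k\|_F\le n^{-1/2}$ for $k=1,2$. The rest of the argument is deterministic.

\smallskip
(2) We verify the conditions of Lemma \ref{thresh} in Step 1. Write $H=H_1$ and $\alpha=1/(300m)$. The input is $\Theta^*-\cP\Theta^*+Z+F_1$, where $\Theta^*=A_1\Psi A_1$, $\|Z\|_{\max}\le\tau/2$ and $\|F_1\|_F\lesssim\varphi+\delta$. Take the pattern to be the support of $\Psi$.

We have $|H_{ij}|\le\alpha$, $\|He_i\|^2\le\alpha$ and $\cP g=Hg+gH-HgH$. If $g$ is supported on the pattern, then $\|g\|\le m\|g\|_{\max}$, and so $\|\cP g\|_{\max}\le3m\alpha\|g\|_{\max}$. If $g$ has at most $2m$ nonzero entries in each row and column, the Cauchy--Schwarz inequality gives
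\[
\|\cP g\|_F\le\|Hg\|_F+\|gH\|_F\le2\sqrt{2m\alpha}\,\|g\|_F\le\|g\|_F/6 .
\]
Every entry removed by $\cT$ is removed by the best row-wise or the best column-wise truncation. Hence $\|\cT x-x\|_F^2\le2\|g-x\|_F^2$, and so $\|\cT x-g\|_F\le3\|x-g\|_F$, for $g$ supported on the pattern.

By Lemma \ref{thresh}, the output differs from $\Theta^*$ by a matrix on the pattern with entries at most $2\tau$, plus a matrix of Frobenius norm $O(\varphi+\delta)$. The weights equal one on $J^c$, so
\[
\|\hP-\Psi_{J^cJ^c}\|\lesssim b:=m\delta+\varphi .
\]
This is (\ref{fast2}). If $J$ is empty, it also gives $\|\tG-\Gamma\|\lesssim b$.

\smallskip
(3) For Step 2, put $\Psi^\times=\Psi_{JJ^c}$ and $\Theta^*=L'Q\Psi^\times A_2$. At most $\ell$ columns of $\Theta^*$ are nonzero, and we take these entire columns as the pattern. The rows of $X_2$ in $J$ vanish, so
\[
(\Psi-\Psi_{J^cJ^c})X_2=\Psi^\times A_2(I-H_2).
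\]
The columns of $QL$ lie in $E_J+\cW$, and their restrictions to $J^c$ span a space of dimension at most $K$. Hence $L'Q(\Psi_{J^cJ^c}-\hP)$ has rank at most $K$ and Frobenius norm $O(\sqrt Kb)$. The input is therefore $\Theta^*-\Theta^*H_2+Z+F_2$, where $\|Z\|_{\max}\le\tau/2$ and $\|F_2\|_F\lesssim\sqrt Kb$.

The conditions on $\cP$ follow as in (2), with $\ell$ in place of $m$. The rule $\cT$ gives a best approximation with $\ell$ nonzero columns, so $\|\cT x-g\|_F\le2\|x-g\|_F$. Thus Lemma \ref{thresh} applies again.

For $j\notin T$, column $j$ of the output is zero and asset $j$ has weight one. Writing $c_j=\Psi^\times e_j$, we obtain
\begin{equation}\label{unflag}
L'Qc_j=g_j+\zeta_j,\qquad \|g_j\|_{\max}\le2\tau,\qquad \sum_{j\notin T}\|\zeta_j\|^2\lesssim Kb^2 .
\end{equation}
Let $h_j$ be the sum of $\|W'e_i\|^2$ over the support of $c_j$. Then $\sum_jh_j\le Km$ and $\|W'c_j\|^2\le h_j\|c_j\|^2$. We divide the columns $j\notin T$ into three classes.

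At most $2Km$ of them have $h_j>1/2$. For these we use $Qc_j\in E_J+\cW$, which gives $\|Qc_j\|=\|L'Qc_j\|\lesssim\sqrt{Km}\,\delta+\|\zeta_j\|$. Together these vectors have Frobenius norm $O(Km\delta+\sqrt Kb)$.

If $h_j\le1/2$, then $\|c_j\|^2\le2c_j'Qc_j$. The vector $c_j$ has at most $m$ nonzero entries, all in $J$, and the entries of $Qc_j$ in $J$ are among those of $L'Qc_j$. By (\ref{unflag}), $\|c_j\|\lesssim\sqrt m\,\delta+\|\zeta_j\|$. The columns with $\|\zeta_j\|\le\sqrt m\,\delta$ have spectral norm $O(m\delta)$ together, by (\ref{sparse}) below. The others have Frobenius norm $O(\sqrt Kb)$. Adding the three classes,
\begin{equation}\label{cross}
\|Q\Psi_{JT^c}\|\lesssim Km\delta+\sqrt Kb .
\end{equation}

(4) Since $J\subset T$, we can write $\Gamma-Q\hP Q=Q(\Psi-\Psi_{J^cJ^c})_{TT}Q+N$, where
\[
N=Q(\Psi_{J^cJ^c}-\hP+\Psi_{JT^c}+\Psi_{T^cJ})Q+F .
\]
By (\ref{fast2}) and (\ref{cross}), $\|N\|\lesssim Km\delta+\sqrt Kb$. The first summand of $\Gamma-Q\hP Q$ has range in $QE_T$, so
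\[
\tG-\Gamma=P_T(\hG-\Gamma)P_T+P_TNP_T-N .
\]
This has norm $O\{K(m\delta+\eps+1/\lambda)\}$, and Lemma \ref{reduce}(ii) gives (\ref{fast1}).

For the last assertion, Lemma \ref{reduce}(iv) gives $\|W'e_j\|\le2\|P_Be_j\|+C(\eps+1/\lambda)$, where $P_B$ is the projection onto the columns of $B$. Under the stated conditions $\|W'e_j\|^2\le1/(300m)$ for all $j$, so no asset is downweighted. $\square$

\bigskip
\noindent\textsc{Proof of Theorem \ref{port}.}
Write $\|x\|_\Sigma^2=x'\Sigma x$ and $\Lambda=W'\Sigma W$. The efficiency is the squared cosine of the angle between $w$ and $w^*$ in this inner product. Thus
\[
1-\eff(w)\le\|w-w^*\|_\Sigma^2/\|w^*\|_\Sigma^2,\qquad \|w^*\|_\Sigma^2=\mu'\Omega\mu\le M\|\mu\|^2 .
\]
Let $w^\circ=v+W\Lambda^{-1}W'(\mu-\Sigma v)$. Then $W'\Sigma(w^\circ-w^*)=0$, so by (\ref{gam}) and Lemma \ref{reduce}(i),
\[
\|w^\circ-w^*\|_\Sigma^2=(w^\circ-w^*)'\Gamma(w^\circ-w^*)\lesssim\|Q(v-w^*)\|^2\le\|\hO-\Omega\|^2\|\mu\|^2 .
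\]
Since $W'S_4\widehat w=W'\mu=W'\Sigma w^\circ$, we also have
\[
\widehat w-w^\circ=W(W'S_4W)^{-1}W'(\Sigma-S_4)w^\circ .
\]
The span of $W$ and $w^\circ$ is independent of $S_4$. Lemma \ref{basic} on this subspace gives $\|\widehat w-w^\circ\|_\Sigma\lesssim\rho_0\|w^\circ\|_\Sigma$ with high probability. The triangle inequality completes the proof. $\square$

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\bigskip
\begin{center}APPENDIX\end{center}

\begin{lemma}[Basic facts]\label{basic}
{\rm(i)} Under {\rm(A)}, let $S$ be the second moment matrix of $N$ independent copies of a linear function of $z$ with covariance $\Sigma_z$. Fix a subspace of dimension $d$ and $t\ge1$. With probability at least $1-2e^{-t}$, all $x,y$ in the subspace satisfy
\[
|x'(S-\Sigma_z)y|\le C\Big(\sqrt{\frac{d+t}N}+\frac{d+t}N\Big)(x'\Sigma_zx)^{1/2}(y'\Sigma_zy)^{1/2}.
\]
{\rm(ii)} If a matrix $Z$ has at most $s$ nonzero entries per row, then
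\begin{equation}\label{sparse}
\|Z\|\le\sqrt s\,\max_j\|Ze_j\| .
\end{equation}
\end{lemma}

\begin{proof}
Part (i) is Theorem 4.6.1 of Vershynin (2018), applied after whitening. For (ii), the Cauchy--Schwarz inequality in each row gives $\|Zx\|^2\le s\sum_{i,j}Z_{ij}^2x_j^2$.
\end{proof}

\begin{lemma}[Reduction to the residual covariance]\label{reduce}
Assume {\rm(A)--(C)}, $\rho\le c_0$ and $\lambda\ge C_0(1+\eta^2)$. With high probability the following hold.
\begin{itemize}
\item[\rm(i)] $\Gamma=Q(\Psi+\Psi W\Phi W'\Psi+N)Q$ for symmetric matrices with $\|\Phi\|\le2/\lambda$, $\rank N\le2K$ and $\|N\|\le C\eps$. In particular $\|\Gamma\|\le C$.
\item[\rm(ii)] If $\|\tG-\Gamma\|\le1/(2M)$, the estimator {\rm(\ref{form})} satisfies $\|\hO-\Omega\|\lesssim\|\tG-\Gamma\|+\eps$.
\item[\rm(iii)] Let $k\in\{2,3\}$, let $\cS$ be a subspace of dimension $d\le n$ chosen from the earlier subsamples, and let $1\le t\le cn$. With probability at least $1-6e^{-t}$, conditionally on the earlier subsamples,
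\[
\|\hG_k-\Gamma\|_{\cS}\lesssim\sqrt{(d+t)/n}+K/n .
\]
\item[\rm(iv)] $W'B$ is invertible, and $\|W-B(W'B)^{-1}\|\lesssim\eps+1/\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the first subsample as $Y=BF+U$, with observations in columns. By Lemma \ref{basic}, with high probability the smallest singular value of $F$ is at least $c\sqrt n$ and $\|U\|\lesssim\sqrt n(1+\eta)$. The norm of $QY$ is the $(K+1)$st singular value of $Y$, which is at most $\|U\|$. Hence $\|QBF\|\le2\|U\|$ and $\|QB\|\lesssim1+\eta$. For large $C_0$ it follows that $B'WW'B=B'B-B'QB$ has eigenvalues at least $\lambda/2$. Put $\Phi=(W'BB'W)^{-1}$ and $\Lambda=W'\Sigma W$. Both $\|\Phi\|$ and $\|\Lambda^{-1}\|$ are at most $2/\lambda$.

We claim that $\|Q\Sigma W\Lambda^{-1/2}\|\lesssim\eta$. If $\eta\ge1$, this follows from $\|Q\Sigma^{1/2}\|\lesssim1+\eta$. If $\eta<1$, use $QS_1W=0$ and Lemma \ref{basic} with $d=p$ to obtain the bound $C\eta\|Q\Sigma^{1/2}\|$. Now put
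\[
G=\Sigma W\Lambda^{-1},\qquad \Pi=I-GW' .
\]
Then $G-W=Q\Sigma W\Lambda^{-1}$, so $\Pi-Q$ has rank at most $K$ and norm $O(\eps)$. Also $\Pi\Sigma W=0$, $W'\Pi=0$, $\Pi Q=Q$ and $\Gamma=\Pi\Sigma\Pi'$.

The identity $\Pi\Sigma W=0$ reads $\Pi BB'W=-\Pi\Psi W$. Since $B'W\Phi W'B=I_K$, it yields
\[
\Gamma=\Pi(\Psi+\Psi W\Phi W'\Psi)\Pi',\qquad B(W'B)^{-1}=G-\Pi\Psi W\Phi .
\]
Replacing $\Pi$ by $Q$ in the first identity proves (i), because $\Gamma=Q\Gamma Q$. The second identity proves (iv).

In the decomposition $y=GW'y+\Pi y$, the vectors $W'y$ and $\Pi y$ are uncorrelated. Therefore
\[
\Omega=W\Lambda^{-1}W'+\Pi'\Gamma^+\Pi .
\]
In particular $\Gamma^+=Q\Omega Q$, so the eigenvalues of $\Gamma$ on $\cW^\perp$ are at least $1/M$. Under the hypothesis of (ii) this gives $\|\tG^+-\Gamma^+\|\le2M^2\|\tG-\Gamma\|$. Next, $\|\Pi'\Gamma^+\Pi-\Gamma^+\|\lesssim\eps$. Finally, Lemma \ref{basic} on $\cW$ gives $\|(W'S_2W)^{-1}-\Lambda^{-1}\|\lesssim\eta/\lambda\lesssim\eps$ with high probability. This proves (ii).

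For (iii), observe that $x'\hG_kx$ is the minimum of the quadratic form $S_k$ on $x+\cW$, and that $\Pi'x\in x+\cW$. Hence
\[
\hG_k-\Gamma=\Pi(S_k-\Sigma)\Pi'-\Pi(S_k-\Sigma)W(W'S_kW)^{-1}W'(S_k-\Sigma)\Pi' .
\]
Apply Lemma \ref{basic} on the three subspaces $\Pi'Q\cS$, $\cW$ and $\Pi'Q\cS+\cW$. The second application gives $W'S_kW\succeq\Lambda/2$. Since $\|\Gamma\|\le C$, the two terms are then $O\{\sqrt{(d+t)/n}\}$ and $O\{(d+K+t)/n\}$ on unit vectors of $Q\cS$.
\end{proof}

The next lemma is a regularized form of the reweighting theorem of Cohen et al. (2015).

\begin{lemma}[Reweighting]\label{weights}
Let $V$ have at most $r$ orthonormal columns, let $\alpha,\kappa\in(0,1)$, and let $T_1$ be a set of indices. In at most $(2r/\alpha)\log(1+1/\kappa)$ halving steps one can find a diagonal matrix $A$ with the following properties. Its entries $a_j$ lie in $[0,1]$, vanish on $T_1$, and equal one outside a set of size at most $|T_1|+2r/\alpha$. The matrices
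\[
H=AV(\kappa I+V'A^2V)^{-1}V'A,\qquad X=A(I-H)
\]
satisfy $0\preceq H\preceq I$, $\|He_j\|^2\le H_{jj}\le\alpha$ for all $j$, and $\|V'X\|\le\sqrt\kappa$.
\end{lemma}

\begin{proof}
Start with $a_j=0$ on $T_1$ and $a_j=1$ elsewhere. While some $H_{jj}$ exceeds $\alpha$, halve $a_j^2$. Each step multiplies $\det(I+V'A^2V/\kappa)$ by $1-H_{jj}/2\le e^{-\alpha/2}$. This determinant lies between $1$ and $(1+1/\kappa)^r$, which bounds the number of steps.

Immediately after a step at $j$ we have $H_{jj}>\alpha/2$, and steps at other indices can only increase $H_{jj}$. Since $H$ has trace at most $r$, at most $2r/\alpha$ indices are ever changed. Finally, $V'X=\kappa(\kappa I+V'A^2V)^{-1}V'A$. Its singular values have the form $\kappa\sigma/(\kappa+\sigma^2)\le\sqrt\kappa$.
\end{proof}

\begin{lemma}[Ambiguity is confined to a small block]\label{key}
Let $\cU\supset\cW$ have dimension at most $r$, let $|T_0|\le rs$, and let $\beta>0$. Suppose that $D=Q(\Delta+R+N)Q$, where the three matrices are symmetric, $\Delta$ has at most $s$ nonzero entries per row, the range of $R$ lies in $\cU+E_{T_0}$, $\rank N\le r$ and $\|N\|\le\beta$. Suppose also that
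\begin{equation}\label{hyp}
\|D\|_{E_S}\le\beta/\sqrt s\ \text{ for }|S|\le s+1,\qquad
\|D\|_{\cU+E_S}\le\beta\ \text{ for }|S|\le21rs .
\end{equation}
Then $\|D\|\le47\beta$, and there is a set $T$ with $|T|\le20rs$ and $\|\Delta-\Delta_{TT}\|\le22\beta$.
\end{lemma}

\begin{proof}
Let $d_j=\Delta e_j$ have support $I_j$, and put $h_j=\sum_{i\in I_j}\|W'e_i\|^2$. Each index belongs to at most $s$ of the sets $I_j$, so $\sum_jh_j\le rs$. Also $\|NQ\|_F^2\le r\beta^2$. The set
\[
T_1=T_0\cup\{j:h_j>1/2\}\cup\{j:\|NQe_j\|>\beta/\sqrt s\}
\]
therefore has at most $4rs$ elements. For $j\notin T_1$ we have $\|W'd_j\|^2\le h_j\|d_j\|^2\le\|d_j\|^2/2$, and so
\begin{equation}\label{visible}
\|d_j\|\le\sqrt2\,\|Qd_j\| .
\end{equation}

Apply Lemma \ref{weights} to an orthonormal basis $V$ of $\cU$, with this $T_1$ and $\alpha=1/(8s)$. The set $T=\{j:a_j<1\}$ contains $T_1$ and has at most $20rs$ elements. Write
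\[
x_j=Xe_j=a_je_j-v_j,\qquad v_j=AHe_j .
\]
Then $\|v_j\|\le\sqrt\alpha$, and $v_j\in A^2\cU\subset\cU+E_T$. Moreover $x_j$ vanishes on $T_0$ and $\|V'x_j\|\le\sqrt\kappa$. The projection of $x_j$ onto the fixed subspace $\cU+E_{T_0}$ is a linear function of $V'x_j$ and of the entries of $x_j$ in $T_0$. It therefore tends to zero as $\kappa\to0$, and so do $x_j-Qx_j$ and $RQx_j$. Choose $\kappa$ so small that, for all $j$,
\[
Dx_j=a_jQd_j-Q\Delta AHe_j+QNQx_j+\zeta_j,\qquad \|\zeta_j\|\le\beta/\sqrt s .
\]

Fix $j\notin T_1$ with $d_j\ne0$, and take the inner product with $y=Qd_j/\|Qd_j\|$, which lies in $QE_{I_j}$. Use the first part of (\ref{hyp}) with $S=I_j\cup\{j\}$ and the second with $S=T\cup I_j$. This gives
\[
|y'Dx_j|\le|y'DQe_j|+|y'DQv_j|\le\beta/\sqrt s+\beta\sqrt\alpha .
\]
Likewise $\|NQx_j\|\le\beta/\sqrt s+\beta\sqrt\alpha$, and $\|\Delta AHe_j\|\le\sqrt\alpha\,\|\Delta A\|$. Together with (\ref{visible}), these bounds yield
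\[
\|\Delta Ae_j\|=a_j\|d_j\|\le\sqrt2\,\big(3\beta/\sqrt s+2\beta\sqrt\alpha+\sqrt\alpha\,\|\Delta A\|\big).
\]
For all other $j$ the left side is zero. Now apply (\ref{sparse}) to $\Delta A$. Since $\sqrt{2s\alpha}=1/2$,
\[
\|\Delta A\|\le(3\sqrt2+1)\beta+\tfrac12\|\Delta A\| ,
\]
and hence $\|\Delta A\|\le11\beta$. The weights equal one outside $T$, so the columns of $\Delta$ outside $T$ have spectral norm at most $11\beta$ together. By symmetry, $\|\Delta-\Delta_{TT}\|\le22\beta$.

Finally, let $D_0=Q(\Delta_{TT}+R)Q$. Then $\|D-D_0\|\le23\beta$, and $D_0$ is symmetric with range in $Q(\cU+E_T)$. By (\ref{hyp}), $\|D_0\|=\|D_0\|_{\cU+E_T}\le24\beta$. Thus $\|D\|\le47\beta$.
\end{proof}

\begin{lemma}[Iterated thresholding]\label{thresh}
Let $Y=\Theta^*-\cP\Theta^*+Z+F$, where $\Theta^*$ is supported on a given pattern and $\|Z\|_{\max}\le\tau/2$. Suppose that $\cT0=0$ and that, for all $x$ and all $g$ supported on the pattern,
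\[
\|\cP g\|_{\max}\le\tfrac14\|g\|_{\max},\quad
\|\cT x-g\|_F\le3\|x-g\|_F,\quad
\|\cP(\cT x-g)\|_F\le\tfrac16\|\cT x-g\|_F .
\]
Then there is a matrix $g$ supported on the pattern, with $\|g\|_{\max}\le2\tau$, such that the $k$th iterate of {\rm(\ref{iter})} satisfies
\[
\|\Theta_k-\Theta^*-g\|_F\le6\|F\|_F+2^{-k}\|\Theta^*+g\|_F .
\]
\end{lemma}

\begin{proof}
Consider the matrices $g$ supported on the pattern with $\|g\|_{\max}\le2\tau$. For them $\|Z+\cP g\|_{\max}\le\tau$. The map $g\mapsto\soft_\tau(\Theta^*+Z+\cP g)-\Theta^*$ therefore sends this set into itself, and it is a contraction in the maximum norm. Let $g$ be its fixed point and put $\Theta^\circ=\Theta^*+g$. Then
\[
Y+\cP\Theta_k=(\Theta^*+Z+\cP g)+\cP(\Theta_k-\Theta^\circ)+F .
\]
Soft thresholding does not increase Frobenius distances, so
\[
\|\Theta_{k+1}-\Theta^\circ\|_F\le3\|\cP(\Theta_k-\Theta^\circ)\|_F+3\|F\|_F\le\tfrac12\|\Theta_k-\Theta^\circ\|_F+3\|F\|_F .
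\]
Iterating proves the lemma.
\end{proof}

In both applications $\|\Theta^*+g\|_F=O(p)$, so the last term in the lemma is $O(\delta)$ after $\lceil2\log_2(pn)\rceil$ iterations.

\bigskip
\begin{center}REFERENCES\end{center}
{\small
\begin{itemize}
\item[] \textsc{Agarwal, A., Negahban, S.} and \textsc{Wainwright, M. J.} (2012). Noisy matrix decomposition via convex relaxation: optimal rates in high dimensions. {\em Ann. Statist.} {\bf 40} 1171--1197.
\item[] \textsc{Bai, J.} and \textsc{Ng, S.} (2023). Approximate factor models with weaker loadings. {\em J. Econometrics} {\bf 235} 1893--1916.
\item[] \textsc{Cai, T. T., Ma, Z.} and \textsc{Wu, Y.} (2015). Optimal estimation and rank detection for sparse spiked covariance matrices. {\em Probab. Theory Related Fields} {\bf 161} 781--815.
\item[] \textsc{Cai, T. T.} and \textsc{Zhou, H. H.} (2012). Optimal rates of convergence for sparse covariance matrix estimation. {\em Ann. Statist.} {\bf 40} 2389--2420.
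\item[] \textsc{Chamberlain, G.} and \textsc{Rothschild, M.} (1983). Arbitrage, factor structure, and mean-variance analysis on large asset markets. {\em Econometrica} {\bf 51} 1281--1304.
\item[] \textsc{Chandrasekaran, V., Sanghavi, S., Parrilo, P. A.} and \textsc{Willsky, A. S.} (2011). Rank-sparsity incoherence for matrix decomposition. {\em SIAM J. Optim.} {\bf 21} 572--596.
\item[] \textsc{Chang, J., Ding, Y., Shi, Z.} and \textsc{Zhang, B.} (2026). Zero variance portfolio. arXiv:2602.19462.
\item[] \textsc{Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R.} and \textsc{Sidford, A.} (2015). Uniform sampling for matrix approximation. In {\em Innovations in Theoretical Computer Science} 181--190.
\item[] \textsc{Fan, J., Fan, Y.} and \textsc{Lv, J.} (2008). High dimensional covariance matrix estimation using a factor model. {\em J. Econometrics} {\bf 147} 186--197.
\item[] \textsc{Fan, J.} and \textsc{Liao, Y.} (2022). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. {\em J. Amer. Statist. Assoc.} {\bf 117} 909--924.
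\item[] \textsc{Fan, J., Liao, Y.} and \textsc{Liu, H.} (2016). An overview of the estimation of large covariance and precision matrices. {\em Econom. J.} {\bf 19} C1--C32.
\item[] \textsc{Fan, J., Liao, Y.} and \textsc{Mincheva, M.} (2011). High-dimensional covariance matrix estimation in approximate factor models. {\em Ann. Statist.} {\bf 39} 3320--3356.
\item[] \textsc{Fan, J., Liao, Y.} and \textsc{Mincheva, M.} (2013). Large covariance estimation by thresholding principal orthogonal complements. {\em J. Roy. Statist. Soc. Ser. B} {\bf 75} 603--680.
\item[] \textsc{Fan, J., Yan, Y.} and \textsc{Zheng, Y.} (2024). When can weak latent factors be statistically inferred? arXiv:2407.03616.
\item[] \textsc{Farn\`e, M.} and \textsc{Montanari, A.} (2020). A large covariance matrix estimator under intermediate spikiness regimes. {\em J. Multiv. Anal.} {\bf 176} 104577.
\item[] \textsc{Kelner, J. A., Koehler, F., Meka, R.} and \textsc{Rohatgi, D.} (2024). Lasso with latents: efficient estimation, covariate rescaling, and computational-statistical gaps. arXiv:2402.15409.
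\item[] \textsc{Netrapalli, P., Niranjan, U. N., Sanghavi, S., Anandkumar, A.} and \textsc{Jain, P.} (2014). Non-convex robust PCA. In {\em Advances in Neural Information Processing Systems} {\bf 27}.
\item[] \textsc{Tsybakov, A. B.} (2009). {\em Introduction to Nonparametric Estimation}. Springer, New York.
\item[] \textsc{Vershynin, R.} (2018). {\em High-Dimensional Probability}. Cambridge University Press, Cambridge.
\item[] \textsc{Wang, W.} and \textsc{Fan, J.} (2017). Asymptotics of empirical eigenstructure for high dimensional spiked covariance. {\em Ann. Statist.} {\bf 45} 1342--1374.
\item[] \textsc{Yi, X., Park, D., Chen, Y.} and \textsc{Caramanis, C.} (2016). Fast algorithms for robust PCA via gradient descent. In {\em Advances in Neural Information Processing Systems} {\bf 29}.
\end{itemize}}

\end{document}
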